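\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}


\begin{document}

\title{The Travelling Salesman Problem for Moving Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A salesman of unit speed has to meet $n$ targets whose trajectories he knows.
If the targets stay in the unit cube of dimension $d\geq2$ and have speed at most
$v<1$, we prove that a time of order $n^{1-1/d}$ suffices, whatever the trajectories.
For independent targets in a mixing motion on the torus, the optimal time divided by
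$n^{1-1/d}$ converges to a constant which depends only on the velocity distribution.
These are the counterparts of the theorems of Few and of Beardwood, Halton, and
Hammersley. For Brownian targets in two dimensions we show that the optimal time is
asymptotic to $(\log n)^2/4\pi$.
\end{abstract}

{\sc Running Title: }Moving Targets

\section{Introduction and main results}

Two classical results describe the length of the shortest path through many points.
Any $n$ points in $[0,1]^d$ lie on a path of length $\Or(n^{1-1/d})$, as shown by
Verblunsky~\cite{Ve} in the plane and by Few~\cite{Few} in general. For independent
uniform points, Beardwood, Halton, and Hammersley~\cite{BHH} proved that the optimal
length divided by $n^{1-1/d}$ converges to a constant. The theory which grew out of
these results is presented in~\cite{St,Yu}.

In the moving-target, or kinetic, travelling salesman problem the points move while
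the salesman is on his way~\cite{HRZ,HN}. Algorithms for it are an active subject,
see~\cite{PRRC} and the references therein, but little is known about the optimal time
for large $n$. If all targets have the same velocity, a change of coordinates leads
back to the static problem~\cite{HN}, and the classical results can be
applied~\cite{BSBH}. Square root bounds have also been obtained for targets moving
radially inward~\cite{BB} and for two groups moving in a common direction~\cite{BGB}.
For unrelated motions the problem behaves differently: Hammar and Nilsson~\cite{HN}
proved that, in the plane, approximating the optimum within a factor
$2^{c\sqrt n}$ is NP-hard for some $c>0$. To our knowledge neither classical result has been
extended to this case. Even in a bounded region we know of no general bound better
than the obvious $\Or(n)$. Our aim is to extend both results.

Throughout, $d\geq2$. A \emph{target} is a continuous path $\xi$ in $\R^d$ or in the
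torus $\T^d=\R^d/\Z^d$. It has speed at most $v$ if it is $v$-Lipschitz. A
\emph{route} is a $1$-Lipschitz path $\gamma$ issued from the starting point of the
salesman, and it \emph{meets} $\xi$ if $\gamma(t)=\xi(t)$ for some $t\geq0$. For
targets $\xi_1,\ldots,\xi_n$ we set
$$T_n=\inf\{t\geq0:\textrm{ some route meets all of }\xi_1,\ldots,\xi_n\textrm{ during }[0,t]\}.$$
As usual in this problem, the trajectories are known in advance and do not react to
the salesman.

The static proofs cut the cube into small cells and treat these one after the other.
Here the targets have left a cell long before its turn comes. There is a second
obstacle: near the salesman there may be only targets which he has met already, and
these may keep him company for a long time. Nevertheless the static exponent survives.

\begin{thm}\label{thm1}
Let $\xi_1,\ldots,\xi_n$ be arbitrary targets of speed at most $v<1$.
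\begin{itemize}
\item[i)] If the salesman starts in $[0,1]^d$ and the targets stay there, or if all move on $\T^d$, then
$$T_n\leq \frac{C(d)}{1-v}\,n^{1-1/d}.$$
\item[ii)] If the targets move in $\R^d$ and start within distance $D$ of the salesman, then
$$T_n\leq D\exp\big(C(d,v)\,n^{1-1/d}\big).$$
\end{itemize}
\end{thm}

In both parts the power of $n$ is optimal, and for $v=1$ the time in $i)$ can be of
order $n$. Examples are given at the end of Section~\ref{sec2}. We do not claim that
the dependence on $v$ is optimal. If $D$ is the largest initial distance, then
$T_n\geq D/2$. Thus for $d=2$ the route constructed in $ii)$, which is found by sampling
random walks, is within a factor $2^{\Or(\sqrt n)}$ of the optimum. This is the order
of the exponent in the hardness result of~\cite{HN}.

We turn to random targets. Let $V(t)$, $t\in\R$, be a stationary process in $\R^d$
with $|V(t)|\leq v<1$. We assume that its paths are right-continuous step functions
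with finitely many jumps in bounded intervals, and denote the law of $V(0)$ by $\nu$.
With $X$ uniform on $\T^d$ and independent of $V$, let
$$\xi(t)=X+\int_0^tV(s)\,ds \mod \Z^d.$$
We need that the target spreads out and that it forgets its past.
\begin{itemize}
\item[(A1)] For $t>0$ the increment $\xi(t)-\xi(0)$ has a density on $\T^d$ bounded by
$C_0\max(1,t^{-d})$.
\item[(A2)] $\alpha(\tau)\to0$ as $\tau\to\infty$, where $\alpha(\tau)$ is the supremum
of $|\Pb(E\cap F)-\Pb(E)\Pb(F)|$ over $E\in\sigma(\xi(s),s\leq0)$ and
$F\in\sigma(\xi(s),s\geq\tau)$.
\end{itemize}
The standard example is the run-and-tumble motion, in which the velocity is redrawn,
at the times of a Poisson process, from a law $\nu$ with bounded density. Here (A1)
follows by conditioning on everything except the velocity of the longest run in
$[0,t]$, and (A2) follows from Doeblin's condition for the Markov process $(\xi,V)$.

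\begin{thm}\label{thm2}
Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$ and assume {\rm(A1)} and
{\rm(A2)}. Then almost surely
$$\lim_{n\to\infty}\frac{T_n}{n^{1-1/d}}=\beta(\nu).$$
The constant $\beta(\nu)\in(0,\infty)$ depends on the law of $V$ only through $\nu$.
\end{thm}

For instance, the tumbling rate does not enter the limit. As in the static case, the
constant is not explicit. It is defined in~(\ref{beta}) through a model of Poisson
lines. Targets which keep their velocity forever violate (A2). For them our proofs
show that $T_n$ is of order $n^{1-1/d}$ on the torus, but not that a limit exists.

For Theorem~\ref{thm1} we let a random walk jump from target to target. Its jumps are
short on average, yet long enough to make it transient, and the salesman chases it.
The jumps are defined through a space-filling curve, a tool familiar from the static
problem~\cite{PB}. Walks with time-dependent transitions and a common invariant measure
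are studied in~\cite{SZ}, and have been used to explore temporal graphs in~\cite{TE}.
For Theorem~\ref{thm2} we replace subadditivity in space by an interpolation inequality
of the type introduced for spin glasses by Guerra and Toninelli~\cite{GT}, in the zero
temperature form of Bayati, Gamarnik, and Tetali~\cite{BGT}.

Both theorems rely on the targets having finite speed. In the last section we consider
Brownian targets on $\T^2$. They come close to the salesman much more often, and the
optimal time can be computed to leading order:
$$T_n\sim\frac{(\log n)^2}{4\pi}.$$

\section{Arbitrary trajectories}\label{sec2}

In this section a \emph{region of size $R$} is a cube of side $R$ in $\R^d$, or the
torus $\T^d$ with $R=1$. We use the existence of H\"older continuous space-filling
curves~\cite{Mi}: there is a constant $H=H(d)\geq1$ such that every region of size $R$
is the image of a map $\varphi$ on $[0,1]$ with
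\begin{equation}\label{holder}
\dist(\varphi(a),\varphi(b))\leq HR\,|a-b|^{1/d}.
\end{equation}
We first prove a lemma on grouping points, and then a lemma which produces a path
meeting many targets. Both parts of Theorem~\ref{thm1} follow by iterating the latter.

\begin{lem}\label{lemgroups}
Let $x_1,\ldots,x_n$ lie in a region of size $R$ and let $s\in\{1,\ldots,n\}$. The
points can be partitioned into groups of at least $s$ elements such that the
diameter of the group of $x_i$, averaged over $i$, is at most $HR(2s/n)^{1/d}$.
\end{lem}
\begin{proof}[{\sc Proof}]
Write $x_i=\varphi(a_i)$, sort the points by $a_i$, and cut the list into consecutive
groups $G$ with $s\leq|G|<2s$. Let $\ell_G$ be the difference between the largest and
the smallest parameter in $G$. Then $\sum_G\ell_G\leq1$. By (\ref{holder}) and Jensen's
inequality the average diameter is at most
$$HR\sum_G\frac{|G|}{n}\,\ell_G^{1/d}\leq HR\Big(\sum_G\frac{|G|}{n}\,\ell_G\Big)^{1/d}
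\leq HR(2s/n)^{1/d}.\qedhere$$
\end{proof}

\begin{lem}\label{lemwalk}
Let $\Lambda=160H$, $\delta=\Lambda Rn^{-1/d}/(1-v)$, and let $K$ be an integer with
$0\leq K\leq n/4$. Suppose that $n$ targets of speed at most $v<1$ stay in a region of
size $R$ during $[t_0,t_0+K\delta]$. Then there is a $1$-Lipschitz path on this
interval which starts at the position of one of the targets and meets at least $K/4$
of them.
\end{lem}
\begin{proof}[{\sc Proof}]
Put $t_k=t_0+k\delta$ and $s_j=\min(n,12\cdot3^j)$. For $k\geq1$ let $2^{j(k)}$ be the
largest power of $2$ dividing $k$. We define a Markov chain $I_0,\ldots,I_K$ on
$\{1,\ldots,n\}$, with $I_0$ uniform. For the $k$-th step, partition the positions at
time $t_{k-1}$ as in Lemma~\ref{lemgroups}, with $s=s_{j(k)}$, and let $I_k$ be uniform
in the group of $I_{k-1}$. The transition matrix is doubly stochastic and its entries
are at most $1/s_{j(k)}$. In particular every $I_k$ is uniform.

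First we show that the chain takes many values. Multiplying a matrix on either side by
a doubly stochastic matrix does not increase its largest entry. Any $p$ consecutive
integers contain a multiple of $2^{\lfloor\log_2p\rfloor}$. Hence, however the groups
change in time,
$$\Pb(I_{k+p}=I_k)\leq\frac{1}{s_{\lfloor\log_2p\rfloor}}
\leq\frac1n+\frac{3^{-\lfloor\log_2p\rfloor}}{12}.$$
The sum of the right hand side over $1\leq p\leq K$ is at most
$K/n+\frac1{12}\sum_{j\geq0}(2/3)^j\leq1/2$. So each $I_k$ has probability at least
$1/2$ of not being repeated later, and
\begin{equation}\label{range}
\E\,|\{I_1,\ldots,I_K\}|\geq K/2.
\end{equation}

Next we bound the jumps $D_k=\dist(\xi_{I_{k-1}}(t_{k-1}),\xi_{I_k}(t_{k-1}))$. Since
$I_{k-1}$ is uniform and $d\geq2$, Lemma~\ref{lemgroups} gives
$\E D_k\leq5HRn^{-1/d}\,3^{j(k)/2}$. At most $K2^{-j}$ of the indices $k\leq K$ have
$j(k)=j$. Therefore
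\begin{equation}\label{jumps}
\E\sum_{k=1}^KD_k\leq5HRn^{-1/d}K\sum_{j\geq0}\Big(\frac{\sqrt3}{2}\Big)^j
\leq40HRn^{-1/d}K=\frac{(1-v)\delta K}{4}.
\end{equation}

Finally we define the path $\gamma$. It starts at $\xi_{I_0}(t_0)$. During
$[t_{k-1},t_k]$ it moves with unit speed along a shortest line towards the point
$\xi_{I_k}(t_k)$, and it waits there if it arrives early. The lag
$W_k=\dist(\gamma(t_k),\xi_{I_k}(t_k))$ satisfies $W_0=0$ and
$$W_k\leq\max\big(0,\,W_{k-1}+D_k+v\delta-\delta\big).$$
Thus $W_k-W_{k-1}\leq D_k$ always, and $W_k-W_{k-1}\leq D_k-(1-v)\delta$ if $W_k>0$.
Summing over $k$ and using $W_K\geq0$, we get
$$(1-v)\delta\,|\{k:W_k>0\}|\leq\sum_{k=1}^KD_k.$$
By (\ref{jumps}) the expected number of $k$ with $W_k>0$ is at most $K/4$. If $W_k=0$,
the target $I_k$ is met. Together with (\ref{range}) this shows that the expected
number of different targets met at the times $t_1,\ldots,t_K$ is at least $K/4$.
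\end{proof}

The last number is at most $K$, so it is at least $K/8$ with probability at least
$1/7$. Up to constants, the routes below can therefore be found by repeated sampling.

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm1}:}
\begin{proof}[{\sc Proof of} $i)$]
The salesman can reach any point in time $\sqrt d$. Suppose that $k\geq4$ targets are
left. He spends the time $\sqrt d$ going to the starting point of the path given by
Lemma~\ref{lemwalk} for these targets, with $K=\lfloor k/4\rfloor\geq k/8$, and then he
follows this path. This phase lasts at most $\sqrt d+\Lambda k^{1-1/d}/(1-v)$ and removes
at least $k/32$ targets. The durations of successive phases are bounded by a geometric
sequence with first term $(\sqrt d+\Lambda)n^{1-1/d}/(1-v)$ and ratio $(31/32)^{1/2}$.
The last three targets cost at most $3\sqrt d$.
\end{proof}

\begin{proof}[{\sc Proof of} $ii)$]
Let the salesman start at the origin. At time $t$ he and all targets are within
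distance $\rho=D+t$ of it. Consider a phase which starts at time $t$ with $k$ targets
left, and put $t_0=t+2\rho/(1-v)$. Since $2\rho+v(t_0-t)=t_0-t$, at time $t_0$ he can be at
the position of whichever target he likes. Let $\rho_0=D+t_0\leq3\rho/(1-v)$. During
$[t_0,t_0+\rho_0]$ the targets stay in a cube of side $R=4\rho_0$. We apply
Lemma~\ref{lemwalk} to the $k$ targets with
$$K=\big\lfloor(1-v)k^{1/d}/(4\Lambda)\big\rfloor,$$
for which $K\leq k/4$ and $K\delta\leq\rho_0$. The phase multiplies $\rho$ by at most
$6/(1-v)$, and the number of targets removed is at least
$$\max(1,K/4)\geq(K+1)/5\geq(1-v)k^{1/d}/(20\Lambda).$$
By concavity $k^{1-1/d}$ decreases by at least $(1-v)/(40\Lambda)$. So there are at most
$40\Lambda n^{1-1/d}/(1-v)$ phases, which proves the claim.
\end{proof}

We close with the examples announced above. Resting targets on a grid show that the
order in $i)$ is attained. For $ii)$ let $v>0$ and $\xi_i(t)=(1+t)u_i$, where
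$|u_i|\leq v$ and $|u_i-u_j|\geq cvn^{-1/d}$ for $i\neq j$. If a route meets $\xi_i$ at time
$s$ and $\xi_j$ at time $t\geq s$, then $(1+s)|u_i-u_j|\leq2(t-s)$. Hence
$1+T_n\geq(1+cvn^{-1/d}/2)^{n-1}$. For $v=1$ let $\xi_i(t)=(\dist(t,2\Z),y_i)$ with
distinct $y_i\in[0,1]^{d-1}$. No route meets two of these targets within one interval
$[j,j+1]$, $j\in\Z$, so $T_n\geq n-1$.

\section{The limit law}

In this section we magnify space and time by the factor $n^{1/d}$. The targets become
copies of $\eta(t)=n^{1/d}\xi(n^{-1/d}t)$, which moves on a torus of volume $n$. Speeds
are unchanged. The optimal time becomes $\tilde T_n=n^{1/d}T_n$, and we have to show that
$\tilde T_n/n$ converges. The salesman starts at the origin. At any fixed time $\eta$ is
uniform and independent of $V$. By (A1) its increment over a time $t$ has a density
bounded by
\begin{equation}\label{dens}
C_0\,(n^{-1}+t^{-d}).
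\end{equation}

We begin by cutting routes into blocks. Fix an integer $M\geq2$ and put $J=M^d$, $L=JM$.
For $\sigma=(z_0,\ldots,z_J)$ with $z_j\in\Z^d$ and $z_0=0$, let $\Gamma_\sigma$ be the
set of $1$-Lipschitz paths $\gamma:[0,L]\to\R^d$ with $\gamma(jM)\in z_j+[0,1]^d$ for all
$j$. We call $\sigma$ a \emph{skeleton} if $\Gamma_\sigma\neq\emptyset$. There are at most
$(2M+3)^{dJ}$ skeletons. Let $Q=[-3M,3M]^d$. A $1$-Lipschitz path which meets some
$\gamma\in\Gamma_\sigma$ during $[jM,(j+1)M]$ is in $z_j+Q$ at time $jM$.

A \emph{plan} with $m$ blocks is a sequence $\Sigma=(\sigma_1,\ldots,\sigma_m)$ of
skeletons. To it we associate the space $S=\{1,\ldots,m\}\times\R^d\times[0,L]$ and the
family $\G$ of the sets
$$\{(k,\gamma_k(t),t):1\leq k\leq m,\ 0\leq t\leq L\},\qquad\gamma_k\in\Gamma_{\sigma_k}.$$
This family is compact in the Hausdorff metric. Its union is the \emph{corridor} of
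$\Sigma$. For closed sets $Z_1,\ldots,Z_n\subset S$ we define
$$U(Z_1,\ldots,Z_n)=\min_{G\in\G}|\{i:G\cap Z_i=\emptyset\}|.$$
Changing one $Z_i$ changes $U$ by at most $1$. If the $Z_i$ are independent, the bounded
differences inequality~\cite{McD} therefore gives, for $\kappa>0$,
\begin{equation}\label{conc}
\Pb(U\geq\E U+\kappa n)\leq e^{-2\kappa^2n},\qquad\Pb(U\leq\E U-\kappa n)\leq e^{-2\kappa^2n}.
\end{equation}

Two kinds of random sets will be compared.\\[6pt]
1. {\it Real targets}. A \emph{placement} of the plan consists of points $y_k\in\R^d$ and
times $s_k\geq0$ with $s_{k+1}\geq s_k+L$. Given a placement, let
$$Z^{\rm real}=\{(k,x,t)\in S:\eta(s_k+t)=y_k+x\bmod n^{1/d}\Z^d\}.$$
2. {\it Poisson targets}. For each $k$ take an independent Poisson process of pairs
$(x,u)$ with intensity $n^{-1}dx\,\nu(du)$. Let $Z^{(n)}$ be the union of the segments
$\{(k,x+tu,t):0\leq t\leq L\}$. For a compact $A\subset S$ with sections
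$A_k\subset\R^d\times[0,L]$ we have $\Pb(Z^{(n)}\cap A=\emptyset)=e^{-\mu(A)/n}$, where
$\mu(A)=\sum_k\mu(A_k)$ and
$$\mu(A_k)=\int\vol\{x:(x+tu,t)\in A_k\textrm{ for some }t\}\,\nu(du).$$

Let $\psi(\Sigma,n)=n^{-1}\E U$, computed with $n$ independent copies of $Z^{(n)}$. This
is the expected fraction of Poisson targets missed by the best paths. We set
\begin{equation}\label{beta}
\psi_M(b)=\liminf_{n\to\infty}\min_\Sigma\psi(\Sigma,n),\qquad
\beta(\nu)=\inf\Big\{b>0:\liminf_{M\to\infty}\psi_M(b)=0\Big\},
\end{equation}
where the minimum is over plans with $\lfloor bn/L\rfloor$ blocks and
$\inf\emptyset=\infty$. These quantities depend only on $\nu$.

The proof rests on three lemmas. The first one reduces the comparison of two
optimization problems to a comparison of avoidance probabilities.

\begin{lem}\label{lemreplace}
Let $Z$ and $Z'$ be random closed subsets of $S$ such that
$$\Pb(Z'\cap A=\emptyset)\leq\Pb(Z\cap A=\emptyset)+\e$$
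for every compact subset $A$ of the corridor. Then for independent copies
$$\E U(Z_1',\ldots,Z_n')\leq\E U(Z_1,\ldots,Z_n)+\e n.$$
\end{lem}
\begin{proof}[{\sc Proof}]
Fix $n-1$ closed sets and let $A$ be the union of all $G\in\G$ which miss the smallest
possible number of them. The number of missed sets is a lower semicontinuous function
of $G$, so the minimizers form a compact family and $A$ is compact. Now add one more
closed set. If it intersects $A$, it intersects a minimizer and the minimum is
unchanged. If it does not, the minimum increases by exactly $1$. Thus replacing one copy
of $Z$ by a copy of $Z'$, with the other $n-1$ sets frozen, increases the expectation by
at most $\e$. We do this $n$ times.
\end{proof}

\begin{lem}\label{lemavoid}
For fixed $M$ and $b$,
$$\limsup_{n\to\infty}\,\sup\big|\Pb(Z^{\rm real}\cap A=\emptyset)-e^{-\mu(A)/n}\big|
\leq\e_M(b):=6^{2d}C_0\,b\,\frac{2+d\log M}{M}.$$
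The supremum is over plans with $m\leq bn/L$ blocks, their placements, and the compact
subsets $A$ of their corridors.
\end{lem}
\begin{proof}[{\sc Proof}]
We use the blocking argument of extreme value theory~\cite{Le}. All error terms are
uniform in the plan, the placement and $A$. Let $E_k$ be the event that $Z^{\rm real}$
intersects $A$ in block $k$, and let $Y(t)\in\R^d$ be the displacement of the target
between the times $s_k$ and $s_k+t$. Given $V$, the event $E_k$ says that the uniform
point $\eta(s_k)-y_k$ lies in the projection to the torus of
$$\{x:(x+Y(t),t)\in A_k\textrm{ for some }t\}.$$
This set has bounded diameter, so for large $n$ the projection is one to one. It is
covered by $J$ translates of $Q$. With probability $1-o(1)$ the velocity does not jump
during the block, whose duration before magnification is $Ln^{-1/d}$. Consequently
\begin{equation}\label{single}
n\Pb(E_k)=\mu(A_k)+o(1),\qquad n\Pb(E_k)\leq J\vol Q,\qquad\mu(A_k)\leq J\vol Q.
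\end{equation}

Enumerate the times $s_k+jM$, $1\leq k\leq m$, $0\leq j<J$, in increasing order as
$t_1<\cdots<t_{mJ}$. If $t_a=s_k+jM$, let $F_a$ be the event that $\eta(t_a)$ lies in the
projection of $y_k+z_j+Q$, where $z_j$ is taken from $\sigma_k$. Then $E_k$ is contained
in the union of the $F_a$ belonging to block $k$. Since $t_{a+p}-t_a\geq pM$,
(\ref{dens}) yields
\begin{equation}\label{pair}
\Pb(F_a\cap F_{a+p})\leq\frac{C_0(\vol Q)^2}{n}\Big(\frac1n+\frac1{(pM)^d}\Big).
\end{equation}
For given $p$ there are at most $m\min(p,J)$ pairs $(a,a+p)$ lying in different blocks.
Moreover $\sum_p\min(p,J)p^{-d}\leq2+\log J$. So the second term in (\ref{pair}), summed
over all pairs in different blocks, is at most
\begin{equation}\label{short}
C_0(6M)^{2d}\,\frac{b}{JM}\,M^{-d}(2+\log J)=\e_M(b).
\end{equation}

Now fix $q$ and $\tau$. Divide the blocks into $q$ groups of at most $m/q+1$ consecutive
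blocks, and discard the last $\lceil\tau n^{1/d}/L\rceil$ blocks of each group. Only $o(n)$
blocks are discarded. By (\ref{single}) this changes the two quantities to be compared by
$o(1)$. Let $B_l$ be the union of the remaining $E_k$ in the $l$-th group and $p_l$ the sum
of their probabilities. The groups are now separated by a time $\tau$ before
magnification, so (A2) gives
$$\Big|\Pb\Big(\bigcap_lB_l^c\Big)-\prod_l\Pb(B_l^c)\Big|\leq q\,\alpha(\tau).$$
By the Bonferroni inequalities,
$$|\Pb(B_l^c)-e^{-p_l}|\leq p_l^2+\sum_{k<k'\textrm{ in group }l}\Pb(E_k\cap E_{k'}).$$
A group contains at most $bn/(qM)+J$ of the times $t_a$. Hence $\sum_lp_l^2$, and also the
total contribution of the first term in (\ref{pair}), are at most $C/q+o(1)$, with $C$
independent of $q$ and $\tau$. By (\ref{single}) we have $\sum_lp_l=\mu(A)/n+o(1)$.
With (\ref{short}) we arrive at
$$\big|\Pb(Z^{\rm real}\cap A=\emptyset)-e^{-\mu(A)/n}\big|\leq\e_M(b)+2C/q+q\,\alpha(\tau)+o(1).$$
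Let $n\to\infty$, then $\tau\to\infty$, and then $q\to\infty$.
\end{proof}

The third lemma turns one good plan into good plans of every larger size.

\begin{lem}\label{lemrepeat}
Let $\Sigma$ be a plan, let $n\geq n_0$, and let $\Sigma^q$ consist of
$q=\lceil n/n_0\rceil$ copies of $\Sigma$. Then
$$\psi(\Sigma^q,n)\leq\frac{qn_0}{n}\big(\psi(\Sigma,n_0)+n_0^{-1/2}\big).$$
\end{lem}
\begin{proof}[{\sc Proof}]
Let $A$ be a compact subset of the corridor of $\Sigma^q$ and $A^1,\ldots,A^q$ its parts in
the $q$ copies. By $n\leq qn_0$ and the convexity of the exponential function,
$$e^{-\mu(A)/n}\leq\exp\Big(-\frac1q\sum_{c=1}^q\frac{\mu(A^c)}{n_0}\Big)
\leq\frac1q\sum_{c=1}^qe^{-\mu(A^c)/n_0}.$$
The right hand side is the avoidance probability of the following random set: choose one
of the $q$ copies uniformly, put $Z^{(n_0)}$ there, and leave the others empty. By
Lemma~\ref{lemreplace}, $n\psi(\Sigma^q,n)$ is at most the expectation of $U$ for $n$
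independent sets of this kind.

For these sets the minimization splits into $q$ separate problems. Each involves a
binomial number $N$ of sets, with mean and variance at most $n_0$. Adding a set increases
$U$ by $0$ or $1$. So each problem has expected value at most
$n_0\psi(\Sigma,n_0)+\E(N-n_0)_+\leq n_0\psi(\Sigma,n_0)+\sqrt{n_0}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm2}:}
For a plan we always take $y_1=0$, and $y_{k+1}$ equal to $y_k$ plus the last point of
$\sigma_k$. Below, $U$ is computed with the $n$ real targets.

\begin{proof}[{\sc Upper bound}]
Let $b$ satisfy $\liminf_M\psi_M(b)=0$ and let $\e>0$. Choose $M$ such that
$\psi_M(b)<\e$, $\e_M(2b)<\e$ and $\sqrt d/L<\e$. Then choose $n_0\geq\e^{-2}$ and a plan
$\Sigma$ with at most $bn_0/L$ blocks and $\psi(\Sigma,n_0)<\e$. For $n\geq n_0$ the plan
$\Sigma^q$ of Lemma~\ref{lemrepeat} has at most $b(n+n_0)/L\leq2bn/L$ blocks. We place it at
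the times $s_k=k\sqrt d+(k-1)L$. By Lemmas~\ref{lemreplace}, \ref{lemavoid} and
\ref{lemrepeat}, $\E U\leq4\e n$ for large $n$. By (\ref{conc}) and the Borel--Cantelli
lemma, almost surely $U\leq5\e n$ for all large $n$.

Take optimal paths $\gamma_k$ and translate them by $y_k$. The end of the $k$-th path and
the beginning of the next one lie in the same unit cube $y_{k+1}+[0,1]^d$. They can be
joined during the pause of length $\sqrt d$, and in the same way the first path can be
joined to the origin. We obtain a route which meets all but $5\e n$ targets by the time
$(1+\e)b(n+n_0)$. Theorem~\ref{thm1}~$i)$ applies to the remaining targets, whichever they
are. Thus almost surely
$$\limsup_{n\to\infty}\tilde T_n/n\leq(1+\e)b+\frac{C(d)}{1-v}(5\e)^{1-1/d}.$$
Letting $\e\to0$ and taking the infimum over $b$, we get
$\limsup_n\tilde T_n/n\leq\beta(\nu)$.
\end{proof}

\begin{proof}[{\sc Lower bound}]
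Let $0<b<\beta(\nu)$. There is a $\kappa>0$ such that $\psi_M(b)>3\kappa$ for all large $M$.
Fix such an $M$ with $\e_M(b)<\kappa$ and $db\log(2M+3)/M<\kappa^2$. Let
$m=\lfloor bn/L\rfloor$, and place all plans with $m$ blocks at the times $s_k=(k-1)L$. By
Lemmas~\ref{lemreplace} and \ref{lemavoid}, for large $n$ each of these plans has
$\E U\geq\kappa n$. By (\ref{conc}) it has $\Pb(U=0)\leq e^{-2\kappa^2n}$.

Suppose that a route meets all targets by the time $mL$. Lift it to $\R^d$ and round its
coordinates down at the times $0,M,2M,\ldots,mL$. This determines a plan with $U=0$. The
number of plans is at most $(2M+3)^{dJm}\leq e^{\kappa^2n}$, and therefore
$$\Pb(\tilde T_n<mL)\leq e^{-\kappa^2n}.$$
It follows that $\liminf_n\tilde T_n/n\geq\beta(\nu)$ almost surely.
\end{proof}

\begin{proof}[{\sc The constant is positive and finite}]
The lower bound and Theorem~\ref{thm1}~$i)$ give $\beta(\nu)\leq C(d)/(1-v)$. For positivity,
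round a lifted route down at the integer times $a\in[0,bn]$. There are at most $3^{dbn}$
possible sequences $(w_a)$. A target which is met by the time $bn$ lies in the projection of
$w_a+[-3,3]^d$ at one of these times $a$. For a fixed sequence this has probability at most
$6^d(b+1/n)$. Hence
$$\Pb(\tilde T_n<bn)\leq3^{dbn}\big(6^d(b+1/n)\big)^n,$$
which is summable for small $b>0$. The upper bound now gives $\beta(\nu)>0$.
\end{proof}

\section{Brownian targets}

Now let $d=2$, and let the targets be independent standard Brownian motions on $\T^2$ with
uniform starting points. The salesman starts at the origin.

\begin{thm}\label{thm3}
Almost surely,
$$\lim_{n\to\infty}\frac{T_n}{(\log n)^2}=\frac1{4\pi}.$$
\end{thm}

The constant can be understood as follows. Up to the time $T=a(\log n)^2$, about
$n^{1-\pi a/x}$ targets stay at distance more than $n^{-x}$ from a given route. The salesman
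can afford about $n^x$ detours of this size. So he needs $1-\pi a/x\leq x$ for all $x$, that
is $4\pi a\geq1$.

The proof uses the hitting rate of a small disc. For a resting disc it is well known,
cf.~\cite{DPRZ}, but we need it uniformly for moving discs. The heat kernel of $\T^2$
satisfies
$$(2\pi t)^{-1}e^{-|x|^2/2t}\leq p_t(x)\leq(2\pi t)^{-1}+C,$$
and $p_t\to1$ uniformly as $t\to\infty$.

\begin{lem}\label{lemhit}
Let $\xi$ be a Brownian motion with uniform starting point, $\gamma$ a fixed $1$-Lipschitz
path, $r\leq1/4$, and $\tau=\inf\{t\geq0:\dist(\xi(t),\gamma(t))\leq r\}$.
\begin{itemize}
\item[a)] For fixed $t>0$, $\Pb(\tau\leq t)=(\pi t+o(1))/\log(1/r)$ as $r\to0$, uniformly in $\gamma$.
\item[b)] If $\gamma$ is constant and $t\geq r$, then $\Pb(\tau\leq t)\leq Ct$.
\end{itemize}
\end{lem}
\begin{proof}[{\sc Proof}]
The expected time spent in the moving disc during $[0,t]$ is $\pi r^2t$. Given the past up to
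$\tau$, the probability to be in the disc at time $\tau+s$ is at most
$\min(1,r^2/2s+C\pi r^2)$. Integrating over $s\leq t$ gives
$$\pi r^2t\leq\Pb(\tau\leq t)\,r^2\big(\log(1/r)+\Or(1)\big).$$
The same conditional probability is at least $(r^2/2s)\exp(-(2r+s)^2/2s)$. For fixed $h>0$ we
integrate over $r^2/h\leq s\leq h$ and obtain
$$\Pb(\tau\leq t)\,r^2e^{-5h}\log(h/r)\leq\pi r^2(t+h).$$
Since $h$ is arbitrary, $a)$ follows. Integrating instead over $r^2\leq s\leq2r^2$ gives
$\Pb(\tau\leq t)\,cr^2\leq\pi r^2(t+2r^2)$ with an absolute constant $c>0$, which proves $b)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm3}:} We write $T=a(\log n)^2$.

\begin{proof}[{\sc Lower bound}]
Let $a<1/4\pi$ and $r=n^{-1/2}$. Choose $\e>0$ with $2\pi a(1+\e)^3<1/2$, and $t_0$ with
$p_{t_0}\leq1+\e$. Fix a route $\gamma$. Let $f_0=1$, and for $k\geq1$ let $f_k$ be the density of
$\xi(kt_0)$ conditioned on $\tau>kt_0$. If $f_k\leq(1+\e)^2$, then by Lemma~\ref{lemhit} the
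conditional probability of hitting the disc in the next period of length $t_0$ is at most
$$p=(1+\e)^3\pi t_0/\log(1/r).$$
In that case $f_{k+1}\leq(1+\e)/(1-p)\leq(1+\e)^2$ for large $n$. By induction,
$$\Pb(\tau>T)\geq(1-p)^{\lceil T/t_0\rceil}=n^{-2\pi a(1+\e)^3+o(1)}\geq n^{-1/2+c}$$
for some $c>0$. So the probability that all $n$ targets come within distance $r$ of $\gamma$ by
the time $T$ is at most $\exp(-n^{1/2+c})$.

Classify the lifted routes by the squares of a grid of mesh $r/10$ which they occupy at the
multiples of $r/10$ in $[0,T]$. There are at most $e^{CT/r}$ classes, and two routes in the same
class stay within distance $r$ of each other. Taking one route from each class, we get
$$\Pb(T_n<T)\leq\exp\big(Cn^{1/2}(\log n)^2-n^{1/2+c}\big),$$
which is summable.
\end{proof}

\begin{proof}[{\sc Upper bound}]
Let $a>a'>1/4\pi$. Choose $\e>0$, then $t_1\geq1$ with $p_{t_1}\geq1-\e$, and then $t_0>t_1$,
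such that $(1-\e)^2(1-t_1/t_0)a>a'$. We use the first $m=\lfloor T/t_0\rfloor$ periods of length
$t_0$. The part of a period after its first $t_1$ time units is its \emph{window}. Let $B(r)$ be
the disc of radius $r$ about the origin. By Lemma~\ref{lemhit}, for small $r$, a target visits
$B(r)$ during a given window with conditional probability at least
$p=(1-\e)^2\pi(t_0-t_1)/\log(1/r)$, given the past up to the start of the period. Thus for fixed
$k$ and $x>0$ and large $n$,
\begin{equation}\label{few}
\Pb\big(\textrm{fewer than $k$ windows contain a visit to }B(n^{-x})\big)
\leq m^k(1-p)^{m-k}\leq n^{-\pi a'/x}.
\end{equation}

Fix $\theta\in(0,1)$ with $3\theta<\pi a'$ and $2\theta\leq2\sqrt{\pi a'}-1$. Put
$k=\lceil10/\theta\rceil$ and $r_j=n^{-j\theta}$ for $1\leq j\leq j_*=\lceil2/\theta\rceil$. The
\emph{class} of a target is the largest $j\leq j_*$ such that it visits $B(r_j)$ in at least $k$
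windows. By (\ref{few}), with probability at least $1-n^{-2}$ every target has a class.

Let $N_j$ be the number of targets of class $j$. For $j<j_*$ we apply (\ref{few}) with
$x=(j+1)\theta$ and find
$$r_j\E N_j\leq n^{1+\theta-x-\pi a'/x}\leq n^{1+\theta-2\sqrt{\pi a'}}\leq n^{-\theta}.$$
Also $r_{j_*}N_{j_*}\leq n^{-1}$. Each $N_j$ is binomial, so by Chernoff's bound
$N_j\leq6\E N_j+(\log n)^2$ except with probability $\Or(n^{-2})$. Hence, with probability
$1-\Or(n^{-2})$,
\begin{equation}\label{budget}
\sum_jr_jN_j\leq n^{-\theta/2}.
\end{equation}

The salesman rests at the origin and makes short excursions. We schedule them by going through
the targets in order of increasing class, and by index within a class. For a target of class $j$
we take the first time $t$ in a window at which it lies in $B(r_j)$ and for which
$[t-r_j,t+r_j]$ does not overlap the interior of an interval reserved before. We reserve this
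interval, which is long enough to go to the position of the target at time $t$ and to return. If
there is no such time, the target is skipped. If every target has a class and none is skipped,
then $T_n\leq T+1$.

Fix $i$ and $j$. Consider the intervals which would be reserved before target $i$ if its class
were $j$, and enlarge each of them by $r_j$ on both sides. We call these intervals
\emph{blocked}. They are determined by the other targets. Their lengths lie between $r_j$ and
$4r_1$. Larger radii are treated first, so the enlargement at most doubles each length. Hence on
the event (\ref{budget}) their total length is at most $4n^{-\theta/2}$.

Condition on the other targets and assume this bound on the total length. A blocked interval
which meets a window begins at least $1/2$ after the start of the period. At that time
$\xi_i$ has a bounded conditional density, given its past up to the start of the period. By
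Lemma~\ref{lemhit}~$b)$, the conditional probability that $\xi_i$ visits $B(r_j)$ at a blocked
time of this window is at most $Cn^{-\theta/2}$. If target $i$ has class $j$ and is skipped, this
happens in at least $k$ windows, an event of probability at most
$$m^k(Cn^{-\theta/2})^k\leq n^{-4}$$
for large $n$. Summing over $i$ and $j$ gives $\Pb(T_n>T+1)=\Or(n^{-2})$. The Borel--Cantelli
lemma completes the proof.
\end{proof}

\end{document}
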